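\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\sg}{Sg}
\DeclareMathOperator{\frob}{F}
\DeclareMathOperator{\cone}{cone}

\title{Right-Hand Sides with at least $k$ Integer Solutions:\\
Short Generating Functions by Rounding and Parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an integral $d\times n$ matrix $A$, let $\sg_{\ge k}(A)$ consist of the vectors $b$ for which $Ax=b$ has at least $k$ non-negative integer solutions. Aliev, De Loera and Louveaux showed that, for fixed $n$ and $k$, a short rational generating function for the part of this set inside a box can be found in polynomial time. Their proof rests on the Barvinok--Woods projection theorem. This paper offers: (1) A short proof that avoids the projection theorem and the geometry of numbers behind it. By rounding coordinates down to powers of two we discard all but at most $k2^n$ solutions of each system, while keeping the first $k$. Interpolation then reduces the problem to Barvinok's algorithm for ordinary polytopes. (2) A proof of the projection theorem itself by the same argument. (3) A direct proof of the companion structure theorem for $\sg_{\ge k}(A)$ and its complement.
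\end{abstract}

\noindent\textbf{Keywords} Affine semigroups, rational generating functions, integer projections, Frobenius numbers

\smallskip
\noindent\textbf{Mathematics Subject Classification} 52C07; 11D07; 05A15; 90C10

\section{Introduction}

A matrix $A\in\Z^{d\times n}$ determines the family of polyhedra $P_A(b)=\{x\in\R^n: Ax=b,\ x\ge 0\}$, $b\in\Z^d$. We call $IP_A(b)=P_A(b)\cap\Z^n$ the \emph{fiber} of $b$. As in \cite{ADL}, the cone $\cone(A)$ spanned by the columns of $A$ is always taken to be pointed, and for $k\ge1$ we write
\[
\sg_{\ge k}(A)=\{b\in\Z^d: |IP_A(b)|\ge k\},\qquad
\sg_{<k}(A)=(\cone(A)\cap\Z^d)\setminus\sg_{\ge k}(A).
\]
If $A=a^T$ is a row of $n\ge2$ positive integers with greatest common divisor $1$, the largest integer outside $\sg_{\ge k}(A)$ is the \emph{$k$-Frobenius number} $\frob_k(a)$.

The part of $\sg_{\ge k}(A)$ inside a box is usually too large to list in polynomial time. One asks instead for its generating function $\sum_b t^b$, where $t^b=t_1^{b_1}\cdots t_d^{b_d}$, in the form
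\begin{equation}\label{short}
\sum_{i\in I}\alpha_i\,\frac{t^{\beta_i}}{(1-t^{\gamma_{i1}})\cdots(1-t^{\gamma_{is_i}})},
\qquad \alpha_i\in\Q,\quad \beta_i,\gamma_{il}\in\Z^d,\quad \gamma_{il}\ne0,\quad s_i\le s,
\end{equation}
with $s$ a constant. Barvinok's algorithm readily gives such a formula if each $b$ is counted with multiplicity $|IP_A(b)|$. The difficulty is to replace these unbounded multiplicities by $0$ or $1$. We show that the pigeonhole principle is enough to do this.

\subsection*{Motivation, prior and related work}

Kannan \cite{Kannan} proved that $\frob_1(a)$ is computable in polynomial time for fixed $n$. Barvinok and Woods \cite[Theorem 1.7]{BW} then proved their \emph{projection theorem}: in fixed dimension, a formula \eqref{short} for the image of the lattice points of a polytope under an integral linear map can be found in polynomial time. Its proof removes one dimension at a time. It combines the flatness theorem, a bound on the gaps between values of a linear function on the lattice points of a convex body, Kannan's partition of the parameter space according to flat directions, and Boolean operations on generating functions.

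Aliev, De Loera and Louveaux \cite{ADL} reached every fixed $k$ by applying the projection theorem to a polytope of $k$-tuples of solutions. Later work on the complexity of the problem has kept this foundation. Nguyen and Pak \cite{NP} pass to unbounded polyhedra, with an application to the $k$-Frobenius problem, and use the projection theorem as a subroutine. Manjunath and Smith \cite{MS} study the structure and computation of $k$-Frobenius numbers through commutative algebra. We know of no earlier proof of Theorem \ref{main} below that avoids the projection theorem.

Each ingredient of our argument has a history. Cells cut out by powers of two were used by Hayes and Larman \cite{HL} and by Cook, Hartmann, Kannan and McDiarmid \cite{CHKM} to count vertices of integer hulls. Closest in spirit to our use of them is the reduction from exact to approximate integer programming by Dadush, Eisenbrand and Rothvoss \cite{DER}. Halving the difference of two points that agree modulo $2$ is familiar from the Doignon--Bell--Scarf theorem \cite{Doignon,Bell,Scarf}. Representing a fiber by its first point in a term order is standard for toric ideals \cite{Sturmfels}. Counting the image of a map with bounded fibers through tuples with a common image is a known device for value sets of polynomials \cite{BSD,CHW}. What we believe to be new is Lemma \ref{key}, which makes that device applicable to lattice points.

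\subsection*{Our Results}

There are three contributions, each with its own section.

\begin{enumerate}
\item Our main purpose is a new proof, in Section \ref{secmain}, of the following theorem and its corollary. The statements are those of \cite[Theorem 5 and Corollary 2]{ADL}, with an explicit bound on $s$ added. The number $d$ of rows is part of the input.

\begin{theorem}\label{main}
Fix positive integers $n$ and $k$. Given $A\in\Z^{d\times n}$ and a positive integer $M$, put $X=\sg_{\ge k}(A)\cap[-M,M]^d$. Then $G(t)=\sum_{b\in X}t^b$ can be computed in polynomial time in the form \eqref{short}, with $s\le kn2^n$. From this formula one obtains in polynomial time
\begin{enumerate}
\item the cardinality of $X$;
\item the lexicographically smallest point of $X$, if $X\neq\emptyset$;
\item a point of $X$ maximizing $c^Tb$ for a given $c\in\Q^d$, if $X\neq\emptyset$.
\end{enumerate}
\end{theorem}

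\begin{corollary}\label{frobenius}
For fixed $n$ and $k$, there is a polynomial time algorithm for $\frob_k(a)$.
\end{corollary}

The proof quotes only Barvinok's algorithm for a polytope and the rule for substituting monomials into \eqref{short}. Both are also needed in \cite{ADL} and in the proof of the projection theorem, and neither removes multiplicities.

\item In Section \ref{secproj} we run the same argument on slack variables. The case $k=1$ of the result is the projection theorem.

\begin{theorem}\label{projection}
Fix positive integers $n$ and $k$. Given a rational polytope $P\subset\R^n$ and any $T\in\Z^{d\times n}$, the generating function of the set of $b\in\Z^d$ that have at least $k$ preimages under $T$ in $P\cap\Z^n$ can be computed in polynomial time in the form \eqref{short}, with $s\le kn2^n$.
\end{theorem}

For $k=1$ this gives $s\le n2^n$, where the rough estimate in \cite{BW} is $n^{O(n)}$. Our bound on the running time has degree exponential in $n$, and we make no claim of practicality.

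\item For completeness, Section \ref{secstructure} treats the structure theorem \cite[Theorem 1]{ADL}. For $J\subset\{1,\dots,n\}$ let $Z_J=\{\lambda\in\Z^n_{\ge0}:\lambda_j=0\text{ for }j\notin J\}$ be the corresponding \emph{coordinate subspace}.

\begin{theorem}\label{structure}
\begin{itemize}
\item[(i)] $\sg_{\ge k}(A)=AE$, where $E$ is the set of exponents of the monomials in some monomial ideal of $\Q[x_1,\dots,x_n]$.
\item[(ii)] $\sg_{<k}(A)$ is a finite union of sets of the form $f+AZ_J$ with $f\in\Z^d$.
\end{itemize}
\end{theorem}

Here we only shorten the original argument. One induction replaces both the fundamental holes and the quoted description of the complement of a monomial ideal.
\end{enumerate}

Throughout, $\le$ between vectors is meant coordinatewise, and $\prec$ is the lexicographic order: $y\prec x$ when the first non-zero entry of $y-x$ is negative.

\section{Proof of Theorem \ref{main}: Rounding, parity and interpolation}\label{secmain}

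We first state the two quoted results.

\begin{lemma}[Barvinok \cite{Barvinok}; see {\cite[Theorem 4.4]{BP}}]\label{barvinok}
Fix $r$. Given a rational polytope $Q\subset\R^r$ by linear inequalities, one can write $\sum_{y\in Q\cap\Z^r}t^y$ in the form \eqref{short}, with $s\le r$, in polynomial time.
\end{lemma}

\begin{lemma}[Monomial substitution, {\cite[Theorem 2.6]{BW}}]\label{substitution}
Fix $s$. Given a Laurent polynomial in the form \eqref{short} and integer vectors $l_i$, one can write the result of substituting $t_i=z^{l_i}$ in the form \eqref{short}, with the same bound $s$, in polynomial time. The numbers of variables need not be fixed.
\end{lemma}

Lemma \ref{substitution} is a Taylor expansion that deals with vanishing denominators. Taking all $l_i=0$ evaluates the polynomial at $(1,\dots,1)$, so the two lemmas also count the lattice points of $Q$.

We may assume that $A$ has no zero column. Otherwise all non-empty fibers are infinite, so we can delete the zero columns and replace $k$ by $1$ (if $A=0$, then $G=1$). Since $\cone(A)$ is pointed, it follows that $P_A(0)=\{0\}$, and every $P_A(b)$ is bounded.

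\subsection{Keeping boundedly many points of each fiber}

For a non-negative integer vector $x$, let $\widehat x$ be obtained by rounding each positive entry down to a power of two and leaving zeros unchanged. Thus
\[
x/2\le\widehat x\le x.
\]
For $v\in\Z^n_{\ge0}$ let
\[
D(v)=\{u\in\Z^n: Au=0,\ u\prec0,\ v+u\ge0\},
\]
so that $|D(v)|$ is the number of points that precede $v$ in its own fiber. We keep a point when its rounding has fewer than $k$ predecessors:
\[
S=\{x\in\Z^n_{\ge0}: |D(\widehat x)|<k\},\qquad N(b)=|S\cap IP_A(b)|.
\]

\begin{lemma}\label{key}
For every $b\in\Z^d$ we have $N(b)\le k2^n$. Moreover, $N(b)\ge k$ if and only if $|IP_A(b)|\ge k$.
\end{lemma}

\begin{proof}
If $N(b)>k2^n$, then $S\cap IP_A(b)$ contains $k+1$ points $y^1\prec\dots\prec y^k\prec x$ that are congruent modulo $2$. The $k$ distinct integer vectors $u^i=(y^i-x)/2$ satisfy $Au^i=0$, $u^i\prec0$ and
\begin{equation}\label{half}
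\widehat x+u^i\ \ge\ x/2+u^i\ =\ y^i/2\ \ge\ 0.
\end{equation}
Hence $|D(\widehat x)|\ge k$, which contradicts $x\in S$.

If $|IP_A(b)|\ge k$, each of the first $k$ points $x$ of this fiber has $|D(\widehat x)|\le|D(x)|<k$, because $\widehat x\le x$. These points lie in $S$, so $N(b)\ge k$. The converse is clear.
\end{proof}

\subsection{The generating function}

Put $K=k2^n$. Let $p$ be the polynomial of degree at most $K$ that equals $0$ at $0,\dots,k-1$ and $1$ at $k,\dots,K$. Then $p(z)=\sum_{j=1}^Kp_jz^j$, with rational coefficients that depend only on $n$ and $k$. By Lemma \ref{key},
\begin{equation}\label{interpolation}
G(t)=\sum_{b\in[-M,M]^d\cap\Z^d}p(N(b))\,t^b
=\sum_{j=1}^Kp_j\sum_{b\in[-M,M]^d\cap\Z^d}N(b)^j\,t^b.
\end{equation}
The number $N(b)^j$ counts the $j$-tuples of points of $S$ with common image $b$. We now list these tuples as lattice points of polytopes.

Let $\Delta$ be the maximum of $M$ and the absolute values of the entries of $A$, and let $R=n!\,\Delta^n$. Cramer's rule, applied to the vertices, gives $P_A(b)\subset[0,R]^n$ for all $b\in[-M,M]^d$. Define
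\begin{align*}
V&=\bigl\{v\in\{0,1,2,4,8,\dots\}^n\cap[0,R]^n: |D(v)|<k\bigr\},\\
B(v)&=\bigl\{x\in\R^n: v_i\le x_i\le\max(0,2v_i-1)\text{ for all }i\bigr\}.
\end{align*}
The lattice points of the box $B(v)$ are exactly those with $\widehat x=v$. So the boxes $B(v)$, $v\in V$, are disjoint, and a lattice point $x$ with $Ax\in[-M,M]^d$ belongs to $S$ if and only if it lies in one of them. For $v^1,\dots,v^j\in V$ consider the polytope
\[
Q(v^1,\dots,v^j)=\bigl\{(x^1,\dots,x^j)\in B(v^1)\times\dots\times B(v^j):
Ax^1=\dots=Ax^j\in[-M,M]^d\bigr\}.
\]
Then \eqref{interpolation} becomes
\begin{equation}\label{formula}
G(t)=\sum_{j=1}^Kp_j\sum_{v^1,\dots,v^j\in V}\ \
\sum_{(x^1,\dots,x^j)\in Q(v^1,\dots,v^j)\cap\Z^{nj}}t^{Ax^1}.
\end{equation}

This formula can be evaluated in polynomial time. There are at most $(2+\log_2R)^n$ candidates $v$ for membership in $V$. For each of them we find $|D(v)|$ by counting the lattice points in the $n$ disjoint polytopes
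\[
\{u\in\R^n: Au=0,\ v+u\ge0,\ u_1=\dots=u_{i-1}=0,\ u_i\le-1\},\qquad i=1,\dots,n.
\]
As $K$ is constant, \eqref{formula} has polynomially many innermost sums. Each is a monomial substitution into the generating function of a polytope in dimension at most $nK$. Lemmas \ref{barvinok} and \ref{substitution} therefore give $G(t)$ in the form \eqref{short} with $s\le nK=kn2^n$. This proves the main assertion of Theorem \ref{main}.

\begin{example}
Take $A=(3\ \ 5)$ and $k=1$, and ignore the box. Here $D(v)\neq\emptyset$ exactly when $v_1\ge5$, so $S=\{x\in\Z^2_{\ge0}:x_1\le7\}$. Thus $N(b)\le2$, and we may use $p(z)=z-\binom z2$. The pairs in $S$ with a common image are $\{x,\,x+(-5,3)\}$ with $5\le x_1\le7$. We recover the classical formula
\[
\frac{1-t^{24}}{(1-t^3)(1-t^5)}-\frac{t^{15}-t^{24}}{(1-t^3)(1-t^5)}=\frac{1-t^{15}}{(1-t^3)(1-t^5)}.
\]
\end{example}

\subsection{Counting, optimization and the $k$-Frobenius number}

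The remaining tasks are routine. The arguments apply to any $X\subset[-M,M]^d\cap\Z^d$ whose generating function is given in the form \eqref{short} with $s$ fixed.

\medskip
\noindent\textbf{Part (a).} Evaluate at $t=(1,\dots,1)$ by Lemma \ref{substitution}.

\medskip
\noindent\textbf{Parts (b) and (c).} Scale $c$ to be integral, taking $c=0$ for Part (b). Put $q=2M+1$ and $w=(q^{d-1},\dots,q,1)^T-q^dc$. The entries of $b\in X$ are the digits, taken from $\{-M,\dots,M\}$, of the base $q$ number $\sum_iq^{d-i}b_i$, whose absolute value is less than $q^d/2$. Hence $w^Tb$ is minimized over $X$ at the lexicographically smallest maximizer of $c^Tb$, and that point can be read off from the minimum value modulo $q^d$.

To find this value, use Lemma \ref{substitution} to write $\sum_{b\in X}z^{w^Tb}$ in the form \eqref{short} in the single variable $z$. The identity $1/(1-z^{-\gamma})=-z^\gamma/(1-z^\gamma)$ lets us make all $\gamma_{il}$ positive. Expanding at $z=0$ and adding the coefficients of the powers up to $z^\tau$ gives
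\[
\bigl|\{b\in X:w^Tb\le\tau\}\bigr|
=\sum_{i\in I}\alpha_i\,\Bigl|\Bigl\{y\in\Z^{s_i}_{\ge0}:\beta_i+\sum_l\gamma_{il}y_l\le\tau\Bigr\}\Bigr|.
\]
The right side counts lattice points in simplices of dimension at most $s$. So a binary search over the integers $|\tau|\le M\|w\|_1$ finds the minimum in polynomial time. The proof of Theorem \ref{main} is complete. \qed

\begin{proof}[Proof of Corollary \ref{frobenius}]
Let $\rho=\max_ia_i$. The $a_i$ generate the group $\Z/a_1\Z$, so each residue class contains a sum of fewer than $a_1$ of them, repetitions allowed. Hence every integer $b\ge\rho^2$ has a non-negative representation. The number $(k-1)a_1a_2$ has at least $k$ representations by $a_1$ and $a_2$, so every $b\ge M:=k\rho^2$ lies in $\sg_{\ge k}(a^T)$. Thus $\frob_k(a)$ is the largest exponent in the non-zero Laurent polynomial
\[
\frac{t^{-M}-t^{M+1}}{1-t}-G(t).
\]
This is the generating function of $([-M,M]\cap\Z)\setminus\sg_{\ge k}(a^T)$, and the procedure of Part (c) finds its largest exponent.
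\end{proof}

\section{Proof of Theorem \ref{projection}: Projections of arbitrary polytopes}\label{secproj}

Write $P=\{x\in\R^n:Cx\le h\}$ with $C\in\Z^{m\times n}$ and $h\in\Z^m$. We may assume $P\ne\emptyset$, so that every set $\{u:Cu\le v\}$ is bounded. The fiber of $b$ is now $\{x\in P\cap\Z^n:Tx=b\}$, and we round the slack vector $\sigma(x)=h-Cx$. For $v\in\Z^m_{\ge0}$ set
\[
D(v)=\{u\in\Z^n:Tu=0,\ u\prec0,\ Cu\le v\},\qquad
S=\bigl\{x\in P\cap\Z^n:\bigl|D\bigl(\widehat{\sigma(x)}\bigr)\bigr|<k\bigr\}.
\]
A point $x$ has $|D(\sigma(x))|$ predecessors in its fiber, and $\widehat{\sigma(x)}\le\sigma(x)$. So Lemma \ref{key} holds with the same proof, once \eqref{half} is replaced by
\[
Cu^i=\tfrac12\bigl(\sigma(x)-\sigma(y^i)\bigr)\le\tfrac12\sigma(x)\le\widehat{\sigma(x)}.
\]
Parity is still taken in $\Z^n$, so the bound $k2^n$ does not depend on $m$.

The boxes are replaced by the cells
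\[
B(v)=\{x\in P:v_i\le\sigma_i(x)\le\max(0,2v_i-1)\text{ for all }i\},\qquad v\in\{0,1,2,4,8,\dots\}^m.
\]
Since $m$ is not fixed, we must check that the non-empty cells can be listed in polynomial time. Linear programming gives an integer $R\ge1$, of polynomial bit size, that bounds all the $\sigma_i$ on $P$. Consider the $H\le m(1+\log_2R)$ equations $\sigma_i(x)=2^l-\frac12$ with $1\le2^l\le R$. Each defines a hyperplane or the empty set. No cell meets these hyperplanes, and any two non-empty cells are separated by one of them. As $H$ hyperplanes cut $\R^n$ into at most $(H+1)^n$ regions, at most $(H+1)^n$ cells are non-empty. The same bound holds if only the first few entries of $v$ are prescribed. We may therefore choose $v_1,v_2,\dots,v_m\le R$ in turn, using linear programming to discard the partial choices whose cell is empty.

Let $V$ consist of the listed $v$ with $|D(v)|<k$, tested as before. Then \eqref{formula} gives the required generating function, with $T$ in place of $A$ and with the restriction to $[-M,M]^d$ omitted. Lemmas \ref{barvinok} and \ref{substitution} evaluate it in polynomial time, with $s\le kn2^n$. \qed

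\section{Proof of Theorem \ref{structure}: The sets $\sg_{\ge k}(A)$ and $\sg_{<k}(A)$}\label{secstructure}

Write $W=\sg_{\ge k}(A)$, and let $A_j$ be the $j$th column of $A$. Adding $\mu\in\Z^n_{\ge0}$ maps $IP_A(b)$ injectively into $IP_A(b+A\mu)$, so $W+A\Z^n_{\ge0}\subset W$. Hence $E=\{\lambda\in\Z^n_{\ge0}:A\lambda\in W\}$ is the exponent set of a monomial ideal. We have $AE=W$ because $W\subset A\Z^n_{\ge0}$. This proves (i), as in \cite{ADL}.

For (ii), taking integer parts of coefficients shows that $\cone(A)\cap\Z^d$ is the union of the sets $f+A\Z^n_{\ge0}$, where $f$ runs over the finitely many lattice points of $A[0,1)^n$. It is thus enough to show that $(f+AZ_J)\setminus W$ has the required form for all $f\in\Z^d$ and all $J$. We use induction on $|J|$, as in the usual proof of Dickson's lemma. If $f+AZ_J$ misses $W$, there is nothing to prove. Otherwise $f+A\mu\in W$ for some $\mu\in Z_J$. Every $\lambda\in Z_J$ with $f+A\lambda\notin W$ then has $\lambda_j<\mu_j$ for some $j\in J$, and so
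\[
(f+AZ_J)\setminus W=\bigcup_{j\in J}\ \bigcup_{i=0}^{\mu_j-1}\bigl(f+iA_j+AZ_{J\setminus\{j\}}\bigr)\setminus W.
\]
This union is empty if $J=\emptyset$. Otherwise the induction hypothesis applies to each of its finitely many terms. \qed

\end{document}
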